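\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage[hidelinks]{hyperref}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Cross Correlation of a Binary Niho-type Decimation by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\centering\section*{Abstract}}

Let \(q=2^m\) with \(m\ge3\) odd, and let \(d=(q-1)(q+4)/6+1\). Cui, Luo, Xia and Zhang recently found the four-valued cross correlation distribution of a binary \(m\)-sequence of length \(q^2-1\) and its \(d\)-decimation. We show that this distribution can be read off from a table with six entries. The same count gives short proofs of their theorems on shift decimated sequences, exponential sums and constacyclic codes. Their frequencies for shift decimated sequences involve a parameter \(\rho_c\), which they evaluated for two shifts using curves of genus two and three. An elementary argument expresses \(\rho_c\) by three Kloosterman sums for every nonzero shift.

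\medskip
\noindent{\large\bf Keywords: }Cross correlation; Niho exponent; Kloosterman sum; constacyclic code; weight distribution.

\medskip
\noindent{\bf2010 Mathematics Subject Classification}: 94A55, 11T23, 94B15.

\section{Introduction}\label{sec:introduction}

Sequences for CDMA and radar are judged largely by their cross correlation. For binary sequences \(s\) and \(s'\) with a common period \(l\), this is the function
\[
C_\tau(s,s')=\sum_{t=0}^{l-1}(-1)^{s_{t+\tau}+s'_t},\qquad 0\le\tau<l.
\]
Its values, listed with their frequencies, form the cross correlation distribution. In the classical case \(s\) is an \(m\)-sequence and \(s'_t=s_{dt}\); see the survey \cite{HL}. When \(\gcd(d,l)>1\), the decimated sequence is shorter than \(s\), and the shift decimated sequences \((s_{dt+c})\) with \(0\le c<\gcd(d,l)\) may have different distributions.

For \(l=q^2-1\) and \(d\equiv1\pmod{q-1}\), Niho \cite{Niho} and Rosendahl \cite{Rosendahl} reduced the problem to counting roots on the unit circle of \(\F_{q^2}\). Dobbertin, Felke, Helleseth and Rosendahl \cite{DFHR} linked such counts to Dickson polynomials and Kloosterman sums, which also govern the recent distribution of Xia, Li, Zeng and Helleseth \cite{XLZH}. Pairs of unequal length were treated by Seo, Kim, No and Shin \cite{SKNS}, by Luo \cite{Luo}, and by Yao, Wang, Xia, Li and Zeng \cite{YWXLZ}, among others.

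Cui, Luo, Xia and Zhang \cite{CLXZ} studied \(d=(q-1)(q+4)/6+1\) for \(q=2^m\) with \(m\ge3\) odd. Their main theorem gives the four-valued distribution for the unshifted sequence. Four further theorems concern the shift decimated sequences, the associated exponential sums and a family of constacyclic codes.

In this paper we reprove all five theorems, with the same numbering and without using any result of \cite{CLXZ}. Table~\ref{tab:compare} compares the arguments. The proof of the main theorem consists of Lemmas~\ref{lem:niho} and~\ref{lem:count} and one table. Theorem~\ref{thm:rho} goes beyond its counterpart in \cite{CLXZ}, since it covers every nonzero shift. It implies that all these shifts are exactly five-valued when \(m\ge5\).

\begin{table}[!ht]
\centering
\caption{Ingredients of the two sets of proofs}
\label{tab:compare}
\small
\begin{tabularx}{\textwidth}{@{}c >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X@{}}
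\toprule
Theorem & In \cite{CLXZ} & In this paper\\
\midrule
1 & Trace criterion for quadratics, root counts of cubics, Bluher's theorem, two power moments, a linear system & A \(2\times3\) table\\
2 & A five-step character sum computation, two power moments & Two double counts\\
3 & Zeta functions of curves of genus two and three, point counts over \(\F_8\), \(\F_{64}\), \(\F_{512}\); two shifts & Fractional linear maps of the unit circle; all nonzero shifts\\
4, 5 & The equation \(x^d+(x+1)^d=1\), three power moments, a linear system & Summation over the shifts\\
\bottomrule
\end{tabularx}
\end{table}

Several ingredients are borrowed. The division of the unit circle into three cosets and the substitution in Lemma~\ref{lem:count} are those of \cite{CLXZ}. In Lemma~\ref{lem:PQ}, the first count is the usual second moment in combinatorial form (compare \cite[Lemma~2]{CL}). The second count rests on a relation that \cite[Appendix~A]{CLXZ} uses inside a character sum. Lemma~\ref{lem:cubic} is classical; see \cite{DFHR} and \cite[Lemma~6]{CLXZ}. The sums \(K(\theta^4+\theta^3)\) of Lemma~\ref{lem:G}, and their divisibility by three, are known from \cite{HZ,CHZ,GL}. Fractional linear maps of the unit circle, and their interplay with power maps, are familiar from the theory of R\'edei functions \cite{Zieve}.

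Section~\ref{sec:preliminaries} sets up the count. Section~\ref{sec:correlation} treats the correlation distributions, and Section~\ref{sec:codes} the exponential sums and codes. Section~\ref{sec:conclusion} is a summary. One proposition, needed only from Theorem~\ref{thm:rho} onward, is proved in the Appendix.

\section{Preliminaries}\label{sec:preliminaries}

The following notation is used throughout. Indices \(i,j,k,\ell\) that label cosets are taken modulo \(3\).

\smallskip
\begin{tabular}{@{}c l l@{}}
\textbullet & \(q\), \(h\), \(d\) & \(q=2^m\) with \(m\ge3\) odd, \(h=(q+1)/3\), \(d=(q-1)(q+4)/6+1\)\\
\textbullet & \(\psi\), \(\beta\) & a primitive element \(\psi\) of \(\F_{q^2}\), and \(\beta=\psi^{(q^2-1)/3}\)\\
\textbullet & \(\bar x\), \(T(x)\) & \(\bar x=x^q\) and \(T(x)=x+\bar x\)\\
\textbullet & \(\Tr\), \(\chi\) & the trace from \(\F_q\) to \(\F_2\), and \(\chi(x)=(-1)^{\Tr(x)}\)\\
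\textbullet & \(U\), \(U_j\) & \(U=\{u\in\F_{q^2}:u\bar u=1\}\), \(U_j=\{u\in U:u^h=\beta^j\}\)\\
\textbullet & \(S(a,b)\) & \(\sum_{x\in\F_{q^2}}\chi\bigl(T(ax+bx^d)\bigr)\) for \(a,b\in\F_{q^2}\)\\
\textbullet & \([\,\cdot\,]\) & \(1\) if the enclosed statement is true, and \(0\) otherwise
\end{tabular}
\smallskip

The group \(\F_{q^2}^*\) is the direct product of \(\F_q^*\) and \(U\). The subgroup \(U_0\) consists of the cubes of \(U\), and each coset \(U_j\) has \(h\) elements. We have \(d\equiv1\pmod{q-1}\). Also \(d=h(q+2)/2\) and \((q+2)/2\equiv-1\pmod3\), so \(d\equiv-h\pmod{q+1}\). Therefore
\begin{equation}\label{eq:power}
(ru)^d=r\beta^{-j}\qquad(r\in\F_q^*,\ u\in U_j).
\end{equation}
For \(a,b\in\F_{q^2}\), put
\[
t_j=T(b\beta^{-j}),\qquad X_j=\#\{u\in U_j:T(au)=t_j\},\qquad V(a,b)=X_0+X_1+X_2.
\]
Niho's reduction then reads as follows.

\begin{lemma}\label{lem:niho}
For all \(a,b\in\F_{q^2}\), we have \(S(a,b)=q(V(a,b)-1)\).
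\end{lemma}

\begin{proof}
By \eqref{eq:power} and character orthogonality,
\[
S(a,b)=1+\sum_j\sum_{u\in U_j}\sum_{r\in\F_q^*}\chi\bigl(r(T(au)+t_j)\bigr)=1+qV(a,b)-(q+1).\qedhere
\]
\end{proof}

For \(y\in U\setminus\{1\}\), let \(\phi(y)=1/T(y)=1/(y+y^{-1})\in\F_q^*\). The fibres of \(\phi\) are the pairs \(\{y,y^{-1}\}\). Inversion preserves \(U_0\) and exchanges \(U_1\) with \(U_2\). Hence the sets
\[
\cA=\phi(U_0\setminus\{1\}),\qquad \cB=\phi(U_1)=\phi(U_2)
\]
are disjoint. The map \(\phi\) is two-to-one on \(U_0\setminus\{1\}\) and injective on each of \(U_1\) and \(U_2\), so \(\#\cA=(h-1)/2\) and \(\#\cB=h\).

\begin{lemma}\label{lem:count}
Let \(a=r/w\) with \(r\in\F_q^*\) and \(w\in U_\ell\). If \(t_j=0\), then \(X_j=[j=\ell]\). If \(t_j\ne0\), then
\[
X_j=\begin{cases}2\,[r/t_j\in\cA],&j=\ell,\\ [r/t_j\in\cB],&j\ne\ell.\end{cases}
\]
\end{lemma}

\begin{proof}
With \(u=wy\), the number \(X_j\) counts the \(y\in U_{j-\ell}\) such that \(rT(y)=t_j\). This equation means \(y=1\) if \(t_j=0\), and \(\phi(y)=r/t_j\) otherwise.
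\end{proof}

\section{Cross correlation distribution}\label{sec:correlation}

Let \(s_t=\Tr(T(\psi^t))\), and let \(s'_c=(s_{dt+c})_t\) for \(0\le c<h\). Write \(s'=s'_0\). Lemma~\ref{lem:niho} gives
\begin{equation}\label{eq:CV}
C_\tau(s,s'_c)=S(\psi^\tau,\psi^c)-1=-1+q\bigl(V(\psi^\tau,\psi^c)-1\bigr).
\end{equation}
So we need the distribution of \(V(a,\psi^c)\) over \(a\in\F_{q^2}^*\).

\subsection{Four-valued cross correlation}

\begin{theorem}\label{thm:main}
For \(0\le\tau\le q^2-2\),
\[
C_\tau(s,s')=
\left\{\begin{array}{lll}
-1-q, & \text{occurs }(q^2-q-2)/3 &\text{times},\\
-1,   & \text{occurs }2(2q^2+q-1)/9 &\text{times},\\
-1+q, & \text{occurs }(q^2-q-2)/9 &\text{times},\\
-1+2q,& \text{occurs }(q+1)^2/9 &\text{times}.
\end{array}\right.
\]
\end{theorem}

\begin{proof}
For \(b=1\) we have \(t_0=0\) and \(t_1=t_2=1\). Write \(a=r/w\) with \(r\in\F_q^*\) and \(w\in U\). By Lemma~\ref{lem:count}, \(V(a,1)\) equals \(1+2[r\in\cB]\) if \(w\in U_0\), and \(2[r\in\cA]+[r\in\cB]\) otherwise. These values are tabulated below, with the numbers of choices of \(r\) and \(w\) in parentheses.
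\[
\begin{array}{l|ccc}
 & r\in\cA & r\in\cB & r\notin\cA\cup\cB\\
 & \bigl((h-1)/2\bigr) & (h) & \bigl(3(h-1)/2\bigr)\\ \hline
w\in U_0\quad(h) & 1&3&1\\
w\notin U_0\quad(2h) & 2&1&0
\end{array}
\]
Thus \(V(a,1)=0,1,2,3\) for
\begin{equation}\label{eq:freq0}
3h(h-1),\qquad h(4h-2),\qquad h(h-1),\qquad h^2
\end{equation}
elements \(a\), respectively. Now use \eqref{eq:CV} and \(h=(q+1)/3\).
\end{proof}

\subsection{On shift decimated sequences}

Let \(H=\{v\in\F_q:\Tr(v)=1\}\), and let \(R(z)\) be the number of \(x\in\F_q\) with \(x^3+x=z\).

\begin{lemma}\label{lem:cubic}
We have \(\cA\cup\cB=H\). For \(v\in\F_q^*\), the number \(R(1/v)\) is \(3\) if \(v\in\cA\), is \(0\) if \(v\in\cB\), and is \(1\) if \(v\notin H\).
\end{lemma}

\begin{proof}
Write \(1/v=y+y^{-1}\) with \(y\in\F_{q^2}\setminus\{0,1\}\). Then \(v=\xi^2+\xi\) for \(\xi=1/(y+1)\), so \(y\in\F_q\) exactly when \(\Tr(v)=0\). Otherwise \(\bar y=y^{-1}\), that is, \(y\in U\). This proves the first claim. It also shows that each \(x\in\F_q^*\) equals \(z+z^{-1}\) for a unique pair \(\{z,z^{-1}\}\) in \(\F_q^*\cup U\). Since \(x^3+x=z^3+z^{-3}\), the number \(R(1/v)\) counts the cube roots of \(y\) in \(\F_q^*\cup U\). Cubing permutes \(\F_q^*\) and maps \(U\) three-to-one onto \(U_0\), which gives the second claim.
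\end{proof}

Fix \(c\) with \(1\le c<h\). Since \(V(ra,rb)=V(a,b)\) for \(r\in\F_q^*\), we may replace \(\psi^c\) by its component \(b\) in \(U\). \emph{For the rest of this section and in the Appendix, \(t_j\) refers to this \(b\).} From \(b^{-2}=\psi^{c(q-1)}\) we see that \(b\) has order \(3h/\gcd(c,3h)>3\). Hence
\begin{equation}\label{eq:t}
t_j\ne0,1,\qquad 1/t_j=\phi(b\beta^{-j})\in H,\qquad t_0+t_1+t_2=0.
\end{equation}
Following \cite{CLXZ}, define
\[
\rho_c=\#\bigl\{r\in\F_q^*:\bigl(R(t_0/r),R(t_1/r),R(t_2/r)\bigr)\text{ is a permutation of }(3,0,0)\bigr\}.
\]
This number is unchanged when the \(t_j\) are scaled by a common factor, so our normalization does not affect it.

Put \(A_j=[r/t_j\in\cA]\) and \(B_j=[r/t_j\in\cB]\). Below, \(\sum'\) denotes summation over \(r\in\F_q^*\) and \(\ell\in\{0,1,2\}\), with \(j,k\) the two indices other than \(\ell\). Each pair \((r,\ell)\) corresponds to \(h\) elements \(a\), and for these Lemma~\ref{lem:count} gives
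\begin{equation}\label{eq:X}
(X_\ell,X_j,X_k)=(2A_\ell,B_j,B_k).
\end{equation}
By Lemma~\ref{lem:cubic}, \(\sum'A_\ell B_jB_k=\rho_c\). The quadratic terms do not depend on \(c\).

\begin{lemma}\label{lem:PQ}
The sums \(P=\sum'A_\ell(B_j+B_k)\) and \(Q=\sum'B_jB_k\) are both equal to \(h\).
\end{lemma}

\begin{proof}
Two distinct elements of \(U\) form a basis of \(\F_{q^2}\) over \(\F_q\). So for \(u\in U_j\) and \(u'\in U_k\) with \(j\ne k\), exactly one \(a\) satisfies \(T(au)=t_j\) and \(T(au')=t_k\), and this \(a\) is nonzero. Hence \(\sum_{a\ne0}(X_0X_1+X_0X_2+X_1X_2)=3h^2\). By \eqref{eq:X}, this says
\[
2P+Q=3h.
\]
Next, \(A_\ell+B_\ell=[r/t_\ell\in H]\). Substituting \(r=vt_j\) in one term and \(r=vt_k\) in the other, we get
\[
\sum_{r\in\F_q^*}(A_\ell+B_\ell)(B_j+B_k)=\sum_{v\in\cB}\bigl([vt_j/t_\ell\in H]+[vt_k/t_\ell\in H]\bigr).
\]
The elements \(vt_j/t_\ell\) and \(vt_k/t_\ell\) add up to \(v\), which has trace one. Exactly one of them therefore lies in \(H\), and the sum is \(h\). Adding over \(\ell\) gives
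\[
P+2Q=3h.
\]
The two equations force \(P=Q=h\).
\end{proof}

\begin{theorem}\label{thm:shift}
Let \(1\le c<h\). For \(0\le\tau\le q^2-2\),
\[
C_\tau(s,s'_c)=
\left\{\begin{array}{lll}
-1-q, & \text{occurs }q(q-1)/2-h^2-h\rho_c-1 &\text{times},\\
-1,   & \text{occurs }3h^2+2h\rho_c &\text{times},\\
-1+q, & \text{occurs }(q+1)(q-2)/6 &\text{times},\\
-1+2q,& \text{occurs }h^2-2h\rho_c &\text{times},\\
-1+3q,& \text{occurs }h\rho_c &\text{times}.
\end{array}\right.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:X}, \(V(a,b)=2A_\ell+B_j+B_k\le4\). Let \(hn_e\) be the number of \(a\ne0\) with \(V(a,b)=e\). Using \(\sum'A_\ell=3(h-1)/2\), \(\sum'(B_j+B_k)=6h\) and Lemma~\ref{lem:PQ}, we find
\begin{equation}\label{eq:freqc}
\begin{aligned}
n_4&=\textstyle\sum'A_\ell B_jB_k=\rho_c,\\
n_3&=\textstyle\sum'A_\ell(B_j+B_k-2B_jB_k)=h-2\rho_c,\\
n_2&=\textstyle\sum'\bigl(A_\ell(1-B_j)(1-B_k)+(1-A_\ell)B_jB_k\bigr)=3(h-1)/2,\\
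n_1&=\textstyle\sum'(1-A_\ell)(B_j+B_k-2B_jB_k)=3h+2\rho_c,\\
n_0&=3(q-1)-n_1-n_2-n_3-n_4=(7h-9)/2-\rho_c.
\end{aligned}
\end{equation}
Multiply by \(h\) and apply \eqref{eq:CV}.
\end{proof}

We turn to the value of \(\rho_c\). For \(f\in\F_q\), put
\[
G(f)=\sum_{v\in\cA}\chi(fv),\qquad K(f)=\sum_{y\in\F_q^*}\chi(y+f/y).
\]
The second of these is the Kloosterman sum.

\begin{proposition}\label{prop:rho}
For \(1\le c<h\), we have \(6\rho_c=h+\sum_jG(t_j^{-2})\).
\end{proposition}

\begin{proof}
This is shown in the Appendix.
\end{proof}

\begin{lemma}\label{lem:G}
If \(\theta\in\F_q\setminus\{0,1\}\), then \(3G(\theta^2)=\chi(\theta)K(\theta^4+\theta^3)\).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cubic} says that \(R(1/v)=3[v\in\cA]+(1+\chi(v))/2\) for \(v\ne0\). Multiply by \(\chi(\theta^2v)\), sum over \(v\ne0\), and then put \(x=1/(y+1)\):
\[
3G(\theta^2)-1=\sum_{x\ne0,1}\chi\Bigl(\frac{\theta^2}{x^3+x}\Bigr)=\sum_{y\ne0,1}\chi\bigl(\theta^2(y+1+y^{-1}+y^{-2})\bigr).
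\]
The omitted term \(y=1\) equals \(1\), and \(\chi(\theta^2/y^2)=\chi(\theta/y)\). Thus \(3G(\theta^2)=\chi(\theta)\sum_{y\ne0}\chi(\theta^2y+(\theta^2+\theta)/y)\). Rescaling \(y\) finishes the proof.
\end{proof}

We quote two standard facts on Kloosterman sums, due to Carlitz and Weil. The first is used only for the last assertion of Theorem~\ref{thm:rho}, and the second only for Corollary~\ref{cor:five}.

\begin{lemma}[{\cite{Carlitz}; \cite[Theorems~5.43--5.45]{LN}}]\label{lem:lift}
Let \(f\in\F_{2^e}^*\). There are complex numbers \(\omega_1,\omega_2\) with \(\omega_1\omega_2=2^e\) such that, for every \(k\ge1\), the Kloosterman sum of \(f\) over \(\F_{2^{ek}}\) is \(-\omega_1^k-\omega_2^k\). Moreover, \(|\omega_1|=|\omega_2|=2^{e/2}\).
\end{lemma}

\begin{theorem}\label{thm:rho}
For every \(c\) with \(1\le c<h\),
\begin{equation}\label{eq:rho}
\rho_c=\frac1{18}\Bigl(q+1-\sum_{j=0}^2K\bigl(t_j^{-3}+t_j^{-4}\bigr)\Bigr).
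\end{equation}
In particular, let \(m=3k\), and let \(\kappa_0=-2\), \(\kappa_1=3\) and \(\kappa_n=-3\kappa_{n-1}-8\kappa_{n-2}\) for \(n\ge2\). Then \(3\mid h\) and
\[
\rho_{h/3}=\rho_{2h/3}=\frac{q+1-3\kappa_k}{18}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:t}, Lemma~\ref{lem:G} applies to \(\theta=1/t_j\), with \(\chi(\theta)=-1\). Proposition~\ref{prop:rho} then gives \eqref{eq:rho}.

If \(m=3k\), then \(9\mid 8^k+1\) because \(k\) is odd. For \(c=h/3\) or \(2h/3\), the element \(b\) has order nine, so \(t_j^3+t_j=T(b^3)=1\). Hence \(t=t_j\) lies in \(\F_8\), and \(t^{-3}+t^{-4}=t^{-1}\). The canonical additive character of \(\F_8\) has the signs \(-,+,+,-,+,-,-\) at \(1,t,\ldots,t^6\). The Kloosterman sum of \(t^{-1}=t^6\) over \(\F_8\) is therefore \(1-1+1+1+1-1+1=3\). In Lemma~\ref{lem:lift} we thus have \(\omega_1+\omega_2=-3\) and \(\omega_1\omega_2=8\), whence \(K(t_j^{-1})=\kappa_k\) for each \(j\).
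\end{proof}

Inserting these values in Theorem~\ref{thm:shift} gives the frequencies listed in \cite[Theorem~3]{CLXZ}.

\begin{corollary}\label{cor:five}
If \(m\ge5\) and \(1\le c<h\), then \(C_\tau(s,s'_c)\) takes exactly five values.
\end{corollary}

\begin{proof}
Each Kloosterman sum in \eqref{eq:rho} is a multiple of \(3\) by Lemma~\ref{lem:G}, and has absolute value at most \(2\sqrt q\) by Lemma~\ref{lem:lift}. Their total is thus at most \(27\) in absolute value for \(q=32\), and at most \(6\sqrt q<q+1\) for \(q\ge128\). Hence \(0<\rho_c<h/3\), and all the numbers in \eqref{eq:freqc} are positive.
\end{proof}

\begin{example}
Let \(q=32\) and \(\gamma^5=\gamma^2+1\). Then \(\cA\) consists of the five conjugates of \(\gamma^{11}\). For a suitable shift, the elements \(1/t_j\) are \(\gamma^3,\gamma^{20},\gamma^{21}\). The three Kloosterman sums are \(-9,3,3\), so \(\rho_c=36/18=2\). The two elements counted by \(\rho_c\) are \(r=1\) and \(r=\gamma^{21}\).
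\end{example}

\section{Exponential Sums and Related Constacyclic Codes}\label{sec:codes}

\subsection{Value distribution of the exponential sum}

Put \(\varepsilon=[3\mid m]\).

\begin{lemma}\label{lem:sum}
The sum \(\sigma=\sum_{c=1}^{h-1}\rho_c\) equals \((h^2-1-\varepsilon q)/6\).
\end{lemma}

\begin{proof}
As \(c\) and \(j\) vary, \(b\beta^{-j}\) runs once through \(U\setminus\{1,\beta,\beta^2\}\). So \(t_j^{-2}\) runs twice through \(H\setminus\{1\}\). For \(v\in\cA\), orthogonality and \(\chi(v)=-1\) give \(\sum_{f\in H\setminus\{1\}}\chi(fv)=1-[v=1]q/2\). Moreover, \(1=\phi(\beta)\) lies in \(\cA\) exactly when \(3\mid h\), that is, when \(3\mid m\). Summing Proposition~\ref{prop:rho} over \(c\) yields \(6\sigma=h(h-1)+(h-1)-\varepsilon q\).
\end{proof}

\begin{theorem}\label{thm:global}
For \((a,b)\in\F_{q^2}^2\), the values of \(S(a,b)\) and their frequencies are
\[
\begin{array}{l|l}
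q^2 & 1\\
q(h-1) & 3(q-1)\\
-q & (q^2-1)\bigl(20q^2+(9\varepsilon-50)q+20\bigr)/54+(q-1)(q-2)\\
0 & (q^2-1)\bigl(10q^2+(29-9\varepsilon)q-17\bigr)/27\\
q & q(q-2)(q^2-1)/6\\
2q & (q^2-1)\bigl(2q^2+(4+9\varepsilon)q+11\bigr)/27\\
3q & (q^2-1)\bigl(q^2+(2-9\varepsilon)q-8\bigr)/54.
\end{array}
\]
For \(m=3\), the rows of \(q(h-1)\) and \(2q\) are to be added.
\end{theorem}

\begin{proof}
By \eqref{eq:power}, the nonzero \(d\)-th powers form the group \(D=\F_q^*\langle\beta\rangle\) of order \(3(q-1)\). Its cosets are \(\psi^cD\) with \(0\le c<h\). Since \(S(a,bx^d)=S(a/x,b)\) for \(x\ne0\), the distribution over \(a\ne0\) is the same for all \(b\) in a coset. Add \eqref{eq:freq0} to \(h\) times the sum of \eqref{eq:freqc} over \(1\le c<h\), and multiply by \(3(q-1)\). The numbers of pairs with \(ab\ne0\) and \(V(a,b)=0,1,2,3,4\) come out as \(q^2-1\) times
\[
\frac{(h-1)(7h-3)}2-\sigma,\qquad 3h^2+h-2+2\sigma,\qquad \frac{q(h-1)}2,\qquad h^2-2\sigma,\qquad \sigma.
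\]
The pairs with \(ab=0\) are handled by the definition of \(V\). We have \(V(0,0)=q+1\) and \(V(a,0)=1\) for \(a\ne0\). Also \(V(0,b)=h\) for \(b\in D\), and \(V(0,b)=0\) for the other \((q-1)(q-2)\) nonzero \(b\). Lemmas~\ref{lem:niho} and~\ref{lem:sum} now give the table.
\end{proof}

\subsection[A family of q-ary constacyclic codes]{A family of \(q\)-ary constacyclic codes}

Let \(\lambda=\psi^{q+1}\), and let \(\mathcal C\) be the \(\F_q\)-linear code consisting of the words
\[
\mathbf c(a,b)=\bigl(T(a\psi^{-i}+b\psi^{-di})\bigr)_{i=0}^q,\qquad a,b\in\F_{q^2}.
\]

\begin{theorem}\label{thm:code}
The code \(\mathcal C\) is \(\lambda\)-constacyclic and has parameters \([q+1,4,2(q+1)/3]_q\). The word \(\mathbf c(a,b)\) has weight \(q-S(a,b)/q\). Thus the weights \(0\), \(2h\), \(q+1\), \(q\), \(q-1\), \(q-2\), \(q-3\) have, in this order, the frequencies of Theorem~\ref{thm:global}.
\end{theorem}

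\begin{proof}
The function \(F(x)=T(ax+bx^d)\) satisfies \(F(rx)=rF(x)\) for \(r\in\F_q^*\). In particular \(F(\psi)=\lambda F(\psi^{-q})\), so the shift \((c_0,\ldots,c_q)\mapsto(\lambda c_q,c_0,\ldots,c_{q-1})\) takes \(\mathbf c(a,b)\) to \(\mathbf c(a\psi,b\psi^d)\).

Both \(U\) and \(\{\psi^{-i}:0\le i\le q\}\) are systems of coset representatives for \(\F_q^*\) in \(\F_{q^2}^*\). Hence \(\mathbf c(a,b)\) has \(V(a,b)\) zero coordinates, and its weight is \(q+1-V(a,b)=q-S(a,b)/q\). By Theorem~\ref{thm:global}, the largest value of \(V\) at a nonzero pair is \(h\). Indeed, \(h>4\) for \(m\ge5\), and the last frequency vanishes for \(m=3\). So \((a,b)\mapsto\mathbf c(a,b)\) is injective and the minimum distance is \(2h\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have given elementary proofs of the five theorems of \cite{CLXZ} on the exponent \(d=(q-1)(q+4)/6+1\).
\begin{itemize}
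\item The four-valued distribution follows from the sizes of \(\cA\) and \(\cB\) alone (Theorem~\ref{thm:main}).
\item Two double counts reduce each nonzero shift to the parameter \(\rho_c\) (Theorem~\ref{thm:shift}).
\item This parameter is given by three Kloosterman sums (Theorem~\ref{thm:rho}), and all five values occur when \(m\ge5\) (Corollary~\ref{cor:five}).
\item Summing over the shifts gives the distribution of \(S(a,b)\) and the weights of \(\mathcal C\) (Theorems~\ref{thm:global} and~\ref{thm:code}).
\end{itemize}

\section*{Appendix: Proof of Proposition~\ref{prop:rho}}

Put \(y_j=b\beta^{-j}\in U\). These are the three roots of \(y^3=b^3\), and \(t_j=y_j+y_j^{-1}\). Call a triple \((u_0,u_1,u_2)\) of distinct elements of \(U\) \emph{admissible} if some \(a\in\F_{q^2}\) satisfies \(T(au_j)=t_j\) for all \(j\). Such an \(a\) is unique and nonzero. By \eqref{eq:X}, the number of admissible triples in \(U_0\times U_1\times U_2\) is
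\begin{equation}\label{eq:triples}
\sum_{a\ne0}X_0X_1X_2=2h\rho_c.
\end{equation}

\smallskip
\noindent\textbf{Step 1: Parametrize the admissible triples.} Define
\[
M_x(y)=\frac{y+\bar x}{xy+1}\quad(x\in\F_{q^2}\setminus U),\qquad M_\infty(y)=\frac1y.
\]
These fractional linear maps are nonconstant. They preserve \(U\), since \(xy+1=y\,\overline{(y+\bar x)}\) for \(y\in U\). The maps \(\mu M_x\) with \(\mu\in U\) are pairwise distinct, because the pole determines \(x\). There are \((q+1)q(q-1)\) of them, and each is determined by three values. So every triple of distinct elements of \(U\) equals \((\mu M_x(y_j))_j\) for exactly one pair \((\mu,x)\).

We claim that this triple is admissible if and only if \(x\in\F_q\cup\{\infty\}\). Absorbing \(\mu\) into \(a\), we may assume \(\mu=1\). For \(x=\infty\), take \(a=1\). For finite \(x\), the equation \(T(aM_x(y))=y+y^{-1}\) with \(y\in U\) is equivalent to
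\[
a(y+\bar x)^2+\bar a(xy+1)^2=(y+y^{-1})(y+\bar x)(xy+1).
\]
When \(y^3=b^3\), we have \(y^{-1}=\bar b^3y^2\), and the equation becomes
\[
fy^2+\bar f=gy^2+(x+\bar x)y+\bar g,\qquad f=a+x^2\bar a,\quad g=1+x\bar x+\bar x\bar b^3.
\]
It holds at all three points \(y_j\) if and only if \(x=\bar x\) and \(f=g\). The additive map \(a\mapsto a+x^2\bar a\) has trivial kernel because \(x\notin U\), so \(f=g\) always has a solution. This proves the claim.

\smallskip
\noindent\textbf{Step 2: Impose the coset conditions.} For \(x\in\mathbb P=\F_q\cup\{\infty\}\), write
\[
u_j=\frac{y_j+x}{xy_j+1}\in U_{\ell_j}.
\]
We allow \(x=1\), where \(u_0=u_1=u_2=1\). By Step~1 and \eqref{eq:triples}, exactly \(2\rho_c\) values of \(x\) give \((\ell_1-\ell_0,\ell_2-\ell_0)=(1,2)\), since each accounts for \(h\) choices of \(\mu\). Replacing \(x\) by \(1/x\) inverts every \(u_j\), so equally many give \((2,1)\). Thus the \(\ell_j\) are pairwise distinct for exactly \(4\rho_c\) values of \(x\). Any three residues modulo \(3\) satisfy
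\[
3\,[\ell_0,\ell_1,\ell_2\text{ pairwise distinct}]=1+2\,[\ell_0+\ell_1+\ell_2=0]-\sum_{j<k}[\ell_j=\ell_k],
\]
as one checks when all, two or none of them coincide. Now
\[
u_0u_1u_2=\frac{b^3+x^3}{b^3x^3+1}.
\]
Cubing permutes \(\mathbb P\), and \(b^6\ne1\). Hence \(x\mapsto u_0u_1u_2\) is injective, and so is a bijection from \(\mathbb P\) to \(U\). It follows that \(\ell_0+\ell_1+\ell_2=0\) for exactly \(h\) values of \(x\). Summing the identity over \(\mathbb P\) gives
\begin{equation}\label{eq:L}
12\rho_c=5h-L_0-L_1-L_2,\qquad L_i=\#\{x\in\mathbb P:u_j/u_k\in U_0\},
\end{equation}
where \(\{i,j,k\}=\{0,1,2\}\).

\smallskip
\noindent\textbf{Step 3: Evaluate \(L_i\).} The point \(x=1\) contributes \(1\). For \(x\ne1\), put \(z=x/(1+x^2)\). We have \(z=\xi^2+\xi\) with \(\xi=1/(x+1)\), so \(z\) takes each value of trace zero twice. Direct calculation gives
\[
u_j+u_k=\frac{(y_j+y_k)(1+x^2)}{(xy_j+1)(xy_k+1)},\qquad (y_j+x)(xy_j+1)=y_j(1+x^2+t_jx).
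\]
Since \(y_j/y_k\) has order three, \((y_j+y_k)^2=y_jy_k\). Also \(t_j+t_k=t_i\), and \(t_jt_k=T(y_i\beta)T(y_i\beta^2)=1+t_i^2\). Therefore
\[
\phi(u_j/u_k)=\frac{u_ju_k}{(u_j+u_k)^2}=(1+t_jz)(1+t_kz)=1+t_iz+(1+t_i^2)z^2.
\]
This remains true at \(x=\infty\), where \(z=0\) and \(\phi(y_k/y_j)=1\).

Denote the right-hand side by \(p(z)\). For every \(z\in\F_q\) we have \(\Tr(p(z))=1+\Tr(z)\), so \(p(z)\in\cA\) already forces \(\Tr(z)=0\). Consequently
\[
L_i=1+2\,\#\{z\in\F_q:p(z)\in\cA\}.
\]
For \(v\in\cA\), the number of roots of the quadratic \(p(z)=v\) in \(\F_q\) is
\[
1+\chi\Bigl(\frac{(1+t_i^2)(1+v)}{t_i^2}\Bigr)=1-\chi(v/t_i^2),
\]
because \(1\), \(v\) and \(t_i^{-2}\) all have trace one. As \(\#\cA=(h-1)/2\), we obtain \(L_i=h-2G(t_i^{-2})\). Then \eqref{eq:L} becomes \(12\rho_c=2h+2\sum_iG(t_i^{-2})\). \hfill\(\square\)

\end{document}
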